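\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\prt}{\partial}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{{\Large\bf Classification of Determinantal and Pfaffian Ensembles with Pair Interaction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gases of $n\ge3$ particles whose correlation functions have the determinantal or Pfaffian form known from random matrices are classified. First, a determinantal ensemble without a genuine $n$-body interaction is shown to have as its density a product of two Vandermonde determinants and one-particle weights. If its kernel is real symmetric, it is a unitary ensemble up to a change of variable. Next, all continuous pair potentials on a connected space which lead to a Pfaffian ensemble are found. They form three families, containing the unitary, symplectic and orthogonal ensembles respectively, and the last family is in general elliptic. Neither logarithmic repulsion nor any symmetry is assumed, and the kernel need only be measurable. As a consequence, the planar Coulomb gas at $\beta=2$ is the only Pfaffian gas with an isotropic analytic potential in dimension two or higher.
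\end{abstract}

\newpage

\section*{\normalsize\bf I. INTRODUCTION}

The eigenvalues of a unitary ensemble (UE) of random matrices form a gas with pair interaction, and at the same time a determinantal point process. Both properties enter the derivation of partial differential equations (PDE) for gap probabilities, by Fredholm determinants in Ref.~\cite{TW} and by $\tau$-functions in Ref.~\cite{ASvM}. Rumanov~\cite{Rum} matched these two approaches for an arbitrary potential, traced their common structure to the three-term recurrence and the Toda lattice, and pointed to coupled and Pfaffian ensembles as cases where a common description is harder to see. This raises the question of how far the structure extends. {\it Which interactions make a gas determinantal or Pfaffian?}

\par Many examples are known. They include the log-gases at $\beta=1,2,4$~\cite{Dyson}, the complex and quaternion Ginibre ensembles~\cite{Gin}, the ensembles of Muttalib and Borodin~\cite{Mut,Bor}, and the Bures ensemble~\cite{FK}. Each rests on a product formula for a determinant or Pfaffian, to which the integration formulas of Refs.~\cite{dB,Rains} apply.

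\par Much less is known in the opposite direction. Large classes of determinantal processes are Gibbsian if interactions of all orders are allowed~\cite{GY}. Torquato, Scardicchio and Zachary~\cite{TSZ} showed by an example that pair interactions do not suffice in general. Borodin and Rains~\cite{BR} studied the varieties of determinantal and Pfaffian measures on a few sites. Recently Luo~\cite{Luo} proved that log-gases of three or more particles over non-Archimedean local fields are not Pfaffian. We are not aware of an earlier classification in which the interaction itself is the unknown.

\par We give such a classification here, for any fixed number $n\ge3$ of particles. The mechanism is geometric. A correlation kernel assigns to each position of a particle a point or a line in projective space. Factorization of the density then forces these points onto a rational normal curve, or makes these lines the chords of one. The coordinate on the curve is the spectral variable of random matrix theory.

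\par Several ideas are borrowed. The second half of the proof of Proposition~\ref{prop:types} adapts the double circuit argument from Lov\'asz's theory of matroid matching~\cite{LP}. Section VII starts from a matrix form of Steiner's generation of conics. The four-point equation of section VI is a form, without translation invariance, of Hirzebruch's functional equation for the elliptic genus~\cite{HBJ,Bun}; a related equation was considered by Knuth~\cite{Knuth}. Sampling, Schur complements and minimal Zariski closures are also used in Ref.~\cite{Luo} to deal with irregular kernels.

\par The results are stated in section II, and section III contains two tools. Determinantal ensembles are treated in section IV. In section V we show that Pfaffian kernels with a fixed number of particles are of two types, which are analyzed in sections VI and VII. Section VIII contains the converse, examples and the application to isotropic gases, and section IX the conclusions.

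\section*{\normalsize\bf II. BRIEF SUMMARY OF MAIN RESULTS}

Let $X$ be a Polish space with a $\sigma$-finite Borel measure $\mu$ without atoms. An {\it ensemble} is a symmetric probability density $P$ on $X^n$ which is positive almost everywhere (a.e.). Its correlation functions $\rho_k$ satisfy $\rho_n=n!P$ and $\rho_k=0$ for $k>n$. The ensemble is {\it determinantal}, respectively {\it Pfaffian}, if
$$
\rho_k=\det\big(K(x_i,x_j)\big)_{i,j=1}^k,\qquad\text{respectively}\qquad \rho_k=\Pf\big(K(x_i,x_j)\big)_{i,j=1}^k,
$$
a.e. for every $k\ge1$. Here $K$ is any complex measurable kernel. It is scalar in the first case, and a $2\times2$ matrix with $K(y,x)=-K(x,y)^T$ in the second. Every determinantal ensemble is Pfaffian.

\par We say that $P$ has {\it no $n$-body term} if $P=P_1\cdots P_n$, where $P_j$ does not depend on $x_j$. This allows arbitrary interactions of all orders up to $n-1$.

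\begin{theorem}\label{thm:det}
Let $n\ge3$. If a determinantal ensemble has no $n$-body term, then there are measurable $p,q,h:X\to\C$ such that a.e.
\begin{equation}
P(x_1,\dots,x_n)=\prod_{i<j}\big(p(x_j)-p(x_i)\big)\big(q(x_j)-q(x_i)\big)\prod_i h(x_i). \label{eq:det}
\end{equation}
If $K$ is Hermitian, one can take $q=\bar p$ and $h>0$. If $K$ is real symmetric, one can take $q=p$ real, so that the points $p(x_i)$ form a UE. The same holds on a countably infinite set with counting measure, if $P>0$ at all $n$-tuples of distinct points.
\end{theorem}

\noindent Thus, among ensembles with a real symmetric kernel and no $n$-body term, the class treated in Ref.~\cite{Rum} is already the most general one, apart from the regularity of the weight.

\par Our main result concerns gases with pair interaction,
\begin{equation}
P(x_1,\dots,x_n)=\prod_{i<j}f(x_i,x_j)\prod_i w(x_i),\qquad f(x,y)=f(y,x), \label{eq:gas}
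\end{equation}
with any positive measurable weight $w$. We often write arguments as subscripts.

\begin{theorem}\label{thm:pf}
Let $X$ be connected, let $\mu$ have full support, and let $f$ be continuous and positive off the diagonal. If the gas (\ref{eq:gas}) is Pfaffian for one $n\ge3$ and one weight $w$, then a.e. $f$ has one of the forms
\begin{align*}
f_{xy}&=h_xh_y\,(p_y-p_x)(q_y-q_x), \tag{U}\\
f_{xy}&=h_xh_y\,(p_y-p_x)(q_y-q_x)(p_y-q_x)(q_y-p_x), \tag{S}\\
f_{xy}&=h_xh_y\,(p_y-p_x)\,g_{xy}. \tag{O}
\end{align*}
In (O), either $g_{xy}=\sn(u_y-u_x,k)$ with a complex modulus $k\ne0$, or $g$ is an antisymmetric solution of the addition law of $\tanh$,
\begin{equation}
g_{xy}+g_{yz}+g_{zx}+g_{xy}g_{yz}g_{zx}=0. \label{eq:tanh}
\end{equation}
The functions $h,p,q,u$ are complex and measurable. Conversely, a gas of one of these forms is Pfaffian for every $n$ and every weight for which the moment integrals of section VIII converge absolutely.
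\end{theorem}

The solutions of (\ref{eq:tanh}) are explicit. Written as
$$
(1+g_{xy})(1+g_{yz})(1+g_{zx})=(1-g_{xy})(1-g_{yz})(1-g_{zx}),
$$
the equation shows that $g_{xy}\neq\pm1$ is an equivalence relation. Its classes, which we call {\it blocks}, are linearly ordered, with $g_{xy}=1$ when the block of $x$ precedes that of $y$. Inside a block $g_{xy}=\tanh(u_y-u_x)$. One-point blocks on $\R$ give $g_{xy}=\sgn(y-x)$, and so the orthogonal ensembles.

\begin{theorem}\label{thm:iso}
Let $X\subset\R^d$, $d\ge2$, be open and connected, with Lebesgue measure. Let $f_{xy}=F(|x-y|)$, where $F$ is positive and real analytic on $(0,\infty)$. If the gas (\ref{eq:gas}) is Pfaffian for some $n\ge3$ and some weight, then $d=2$ and $F(r)=cr^2$.
\end{theorem}

\section*{\normalsize\bf III. SAMPLING AND RESIDUAL POINTS}

We may assume that $\mu$ is a probability measure. Let $Y$ be an infinite sequence of independent points with law $\mu$. Almost surely, a relation valid a.e. holds at all tuples of distinct points of $Y$. Conversely, take a measurable relation which involves finitely many points of $Y$ as parameters; we call these {\it base points}. If it holds at all tuples of distinct points of $Y$ outside a finite set, then it holds a.e., as one sees by conditioning on the base points.

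\par All our constructions depend measurably on finitely many base points, so only countably many such relations occur. We therefore pass freely between statements on $Y$ and statements a.e. By the law of large numbers, the rank of a kernel on $Y$ does not change when finitely many points are removed. For finite $S\subset Y$, we write $K_S$ for the corresponding principal submatrix.

\par Let $\Phi:J\to\C^N$ be measurable, with $\mu(J)>0$. We say that $J$ {\it fills} an irreducible variety $Z$ if $\Phi(J)\subset Z$ and every proper subvariety of $Z$ has null preimage. Some subset of $J$ of positive measure always fills a variety: take a minimal algebraic set whose preimage has positive measure. If each $J_i$ fills $Z_i$, then by Fubini's theorem a polynomial vanishing on a subset of $\prod J_i$ of positive measure vanishes on $\prod Z_i$.

\par Our varieties are defined over a countable algebraically closed subfield of $\C$. A point of an irreducible variety is {\it generic} if it lies in no proper subvariety defined over this field. Equivalently, its transcendence degree equals the dimension.

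\par We use the following classical facts~\cite{ACGH,Harris} about an irreducible variety $C$ which spans $\PP^{n-1}$, $n\ge3$, and a generic hyperplane $H$.
\begin{itemize}
\item If $C$ is a curve, then $\deg C\ge n-1$. Equality holds only for a rational normal curve, which is $(1:p:\dots:p^{n-1})$ in suitable coordinates.
\item If $C$ is a curve, then $C\cap H$ consists of $\deg C$ points, any $n-1$ of which span $H$ (the general position theorem).
\item If $\dim C\ge2$, then $C\cap H$ is irreducible and spans $H$.
\end{itemize}

\begin{lemma}\label{lem:res}
Let $Z_1,\dots,Z_n$, $n\ge3$, be irreducible affine varieties with polynomial maps $\varphi$ to $\C^n$. Let $C_i$ be the closures of their images in $\PP^{n-1}$, and assume that each $C_i$ spans $\PP^{n-1}$. Suppose that either

(a) all $C_i$ coincide and are not a rational normal curve, or

(b) $n=3$ and the $C_i$ are not all the same conic.

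\noindent Then there are $z_i\in Z_i$ with $\det(\varphi(z_1),\dots,\varphi(z_n))=0$, any $n-1$ of which form a generic point of the corresponding product.
\end{lemma}

\begin{proof}
Choose distinct points $c_i\in C_i\cap H$. If $\dim C_i\ge2$, choose $c_i$ generic over all earlier choices. The assumptions provide enough points, since different curves meet $H$ in disjoint sets. Any $n-1$ of the $c_i$ span $H$.

\par Let $I$ be a set of $n-1$ indices. The tuple $(H,(c_i)_{i\in I})$ has transcendence degree
$$
n-1+\sum_{i\in I}(\dim C_i-1)=\sum_{i\in I}\dim C_i.
$$
Since $(c_i)_{i\in I}$ determines $H$, it is generic in $\prod_I C_i$. Now lift the $c_i$ to independent generic points of their fibres in $Z_i$.
\end{proof}

\section*{\normalsize\bf IV. DETERMINANTAL ENSEMBLES AND RATIONAL NORMAL CURVES}

In this section we prove Theorem~\ref{thm:det}. The argument works on any countably infinite set $Y$, so it covers the discrete case as well.

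\begin{lemma}\label{lem:rank}
If $\det K_S\ne0$ for $|S|=n$ and $\det K_S=0$ for $|S|>n$, then $K$ has rank $n$ on $Y$.
\end{lemma}

\begin{proof}
Let $|S|=n+2$ and suppose that $K_S$ has rank $n+1$. Its adjugate is $ab^T$, where $a$ and $b$ are nonzero right and left null vectors. The diagonal of the adjugate vanishes, so $a$ and $b$ have disjoint supports. But each support has at least $n+1$ elements, because the principal minors of size $n$ are nonzero. This is impossible, so $K_S$ has rank $n$. Hence every entry of the Schur complement of a fixed $K_T$, $|T|=n$, vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Fix $T\subset Y$ with $|T|=n$, and put $\varphi(x)=(K(x,y))_{y\in T}$ and $\psi(x)=(K(y,x))_{y\in T}$. By Lemma~\ref{lem:rank}, $P$ is a constant multiple of
$$
D=\det\big(\varphi(x_1),\dots,\varphi(x_n)\big)\,\det\big(\psi(x_1),\dots,\psi(x_n)\big).
$$
Since there is no $n$-body term, any $2n$ distinct points $x_i^0,x_i^1$ satisfy the {\it cube identity}
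\begin{equation}
\prod_{|\epsilon|\text{ even}}D(x_1^{\epsilon_1},\dots,x_n^{\epsilon_n})=\prod_{|\epsilon|\text{ odd}}D(x_1^{\epsilon_1},\dots,x_n^{\epsilon_n}),\qquad\epsilon\in\{0,1\}^n. \label{eq:cube}
\end{equation}

The map $(\varphi,\psi)$ embeds $Y$ in $\C^{2n}$. Let $Z$ be an irreducible component of positive dimension of the Zariski closure of $Y$. Then $Y\cap Z$ is dense in $Z$, so (\ref{eq:cube}) holds on $Z^{2n}$. The closure $C$ of the image of $Z$ under $\varphi$ spans $\PP^{n-1}$.

\par Suppose that $C$ is not a rational normal curve. Take the $x_i^0$ from Lemma~\ref{lem:res}, and take the $x_i^1$ generic over them. The factor with $\epsilon=0$ vanishes, while every other factor is the value of $D$ at a generic point. This contradicts (\ref{eq:cube}). The same argument applies to $\psi$. So, in suitable coordinates, $\varphi$ and $\psi$ are proportional on $Z$ to $(1,p,\dots,p^{n-1})$ and $(1,q,\dots,q^{n-1})$.

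\par It remains to treat a point $y\in Y\setminus Z$. For $x_1,\dots,x_{n-1}\in Z$, up to one-particle factors,
$$
D(x_1,\dots,x_{n-1},y)=F(p_1,\dots,p_{n-1})\,G(q_1,\dots,q_{n-1})\prod_{i<j<n}(p_j-p_i)(q_j-q_i).
$$
Here $F$ is a linear combination of the elementary symmetric polynomials, whose coefficients are the coordinates of $\varphi(y)$ up to sign, and likewise for $G$. Apply (\ref{eq:cube}) with $x_n^0=y$ and all other points in $Z$. Factors involving at most two variables cancel, and we get the cube identity for $FG$ in $n-1$ variables.

\par The irreducible factors of $F$ involve disjoint sets of variables. By symmetry, $F$ is therefore constant, or of the form $c\prod(p_i-p_0)$, or irreducible. In the last case any $n-2$ coordinates of a generic point of $\{F=0\}$ are algebraically independent. Lifting this point to $Z^{n-1}$ contradicts the cube identity for $FG$, exactly as before. In the first two cases $\varphi(y)\in C$. The same holds for $\psi(y)$.

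\par The two curves are determined by $n+2$ base points. Choosing coordinates on them so that $p,q\ne\infty$ a.e., we obtain (\ref{eq:det}). If $K$ is Hermitian, then $\psi=\bar\varphi$. If $K$ is real, projection from $n-2$ base points gives a real coordinate on $C$.
\end{proof}

\section*{\normalsize\bf V. THE TWO TYPES OF PFAFFIAN KERNELS}

A Pfaffian kernel is a skew form $\omega$ on $\bigoplus_{x\in Y}V_x$, where $V_x=\C^2$. Let $V$ be the quotient of this space by the radical of $\omega$. The following is a converse to the two integration formulas of de Bruijn. It makes no assumption on the interaction.

\begin{prop}\label{prop:types}
Let $n\ge2$. Suppose that $\Pf K_S\neq0$ for $|S|=n$ and $\Pf K_S=0$ for $|S|>n$. Then either $\dim V=2n$ (symplectic type), or there is an $n$-dimensional subspace $U\subset V$ which meets every $V_x$ in a line (orthogonal type).
\end{prop}

\begin{proof}
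We use repeatedly that a nonzero null vector of any $K_S$ has at least $n+1$ nonzero components in $\bigoplus_{x\in S}V_x$.

\medskip\noindent{\it Step 1. If $|T|=n$ and $x\notin T$, the radical contains a nonzero vector supported on $T\cup\{x\}$.}

\par Let $M$ be the Schur complement of $K_T$. All its nonempty principal block Pfaffians vanish. In particular $M(x,x)=0$, and each block $M(x,y)$ has rank at most one. If the claim fails, there are $y,z$ such that $M(x,y)$ and $M(x,z)$ have no common null vector in $V_x$. The degenerate $6\times6$ matrix $M_{\{x,y,z\}}$ then has rank four. So for $W=T\cup\{x,y,z\}$ the null space $N$ of $K_W$ has dimension two. A nonzero vector of $N$ has at most two zero components. Let $W_0$ be the set of components on which all of $N$ vanishes; thus $|W_0|\le2$.

\par Take any triple $\{i,j,l\}\subset W\setminus W_0$. Let $M'$ be the $6\times6$ Schur complement in $K_W$ of the other $n$ points; it has rank four. If $M'(j,l)=0$, then $V_j\oplus V_l$ is maximal isotropic for $M'$ and contains its null space, so that $i\in W_0$. Hence the three off-diagonal blocks have rank one, and
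$$
M'=\alpha_{ij}\wedge\alpha_{ji}+\alpha_{jl}\wedge\alpha_{lj}+\alpha_{li}\wedge\alpha_{il},\qquad 0\ne\alpha_{ij}\in V_i^*.
$$
Since $\Pf M'=0$, the two covectors at one of the three points are proportional. So some nonzero vector of $N$ vanishes at the other two points. Call such a pair of points {\it special}.

\par This vector has no further zero components, so $W_0$ is empty, and every triple in $W$ contains a special pair. Different special pairs are disjoint, since their vectors span $N$ and a common point would lie in $W_0$. But $|W|\ge5$, so some triple contains none of these disjoint pairs. This contradiction proves the claim.

\medskip\noindent{\it Step 2.} From now on we regard the planes $V_x$ as subspaces of $V$, and write $V_S$ for their sum over $S$. Any $n$ of them are independent, and by Step 1 their sum meets every other plane. So adding one plane to $n$ or more planes raises the dimension by at most one.

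\par Suppose $\dim V>2n$. The form on $V$ is nondegenerate, so $\dim V\ge2n+2$. Hence there is a set $W$ of $n+2$ points with $\dim V_W=2n+2$, and then $\dim V_{W\setminus i}=2n+1$ for each $i\in W$. The two-dimensional space of linear relations among the planes $V_i$, $i\in W$, therefore projects onto a line $\C\xi_i$ in each $V_i$. The $\xi_i$ span a space $U$ of dimension $n$, and $V_W/U$ is the direct sum of the $n+2$ lines $V_i/\C\xi_i$.

\par Let $z\notin W$ and suppose $V_z\cap U=0$. The image of $V_z\cap V_W$ in $V_W/U$ has dimension at most two. So its projection to some two coordinates $i,j$ is injective. This is impossible, since $V_z$ meets $V_{W\setminus\{i,j\}}$. Thus every plane meets $U$. No plane lies in $U$, because any $n$ of them are independent.
\end{proof}

Now let the gas (\ref{eq:gas}) be Pfaffian. Fix a set $T_0$ of $n-3$ base points. Then $\Pf K_{T_0}\ne0$, and we replace $K$ by the Schur complement of $K_{T_0}$. The fixed particles change only the weight, and we remove the weight by rescaling one basis vector of each $V_x$. We arrive at
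\begin{equation}
\Pf K_{\{x,y,z\}}=f_{xy}f_{yz}f_{zx},\qquad \Pf K_S=0\quad(|S|>3). \label{eq:three}
\end{equation}
In the next two sections we apply Proposition~\ref{prop:types} with $n=3$ to this kernel.

\section*{\normalsize\bf VI. ORTHOGONAL TYPE: THE CONIC AND THE ELLIPTIC SINE}

Let $U$ be three-dimensional and meet every $V_x$. Choose a basis $\xi_x,\eta_x$ of $V_x$, of determinant one, with $\xi_x\in U$. This can be done measurably. Indeed, $U\subset V_T$ for a base triple $T$, and $\xi_x$ is the only direction in $V_x$ whose $\omega$-orthogonal projection to $V_T$ lies in $U$. (Otherwise a nonzero null vector of $K_{T\cup\{x\}}$ would have a zero component.)

\par Choose a basis $e_1,e_2,e_3$ of $U$ with $\omega(e_1,U)=0$. Let $\varphi(x)\in\C^3$ be the coordinates of $\xi_x$, and put $[xyz]=\det(\varphi(x),\varphi(y),\varphi(z))$. We compute the Pfaffian (\ref{eq:three}) in the basis $e_1,e_2,e_3,\eta_x,\eta_y,\eta_z$ and expand along the first row:
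$$
f_{xy}f_{yz}f_{zx}=[xyz]\,(\theta_x\sigma_{yz}+\theta_y\sigma_{zx}+\theta_z\sigma_{xy}).
$$
Here $\theta_x=\omega(e_1,\eta_x)$, and $\sigma$ is antisymmetric. The function $\theta$ vanishes at no more than two points of $Y$, so it is nonzero a.e. Absorbing it into $\varphi$ and $\sigma$, we get
\begin{equation}
f_{xy}f_{yz}f_{zx}=[xyz]\,\Pi_{xyz},\qquad \Pi_{xyz}=\sigma_{xy}+\sigma_{yz}+\sigma_{zx}. \label{eq:Pi}
\end{equation}
In particular the alternating function $\Pi$ satisfies the cocycle identity
\begin{equation}
\Pi_{xyz}=\Pi_{axy}+\Pi_{ayz}+\Pi_{azx}. \label{eq:cocycle}
\end{equation}

\begin{lemma}\label{lem:conic}
Almost all points $\varphi(x)$ lie on one irreducible conic in $\PP^2$.
\end{lemma}

\begin{proof}
Suppose not. If some irreducible conic has a preimage of positive measure, let $J_1$ be this preimage and $J_2=J_3$ its complement. Otherwise let $J_1=J_2=J_3=X$.

\par We first shrink these sets so that $f$ becomes a rational function. By (\ref{eq:Pi}) and (\ref{eq:cocycle}),
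\begin{equation}
f_{xy}\left(\frac{f_{bx}f_{by}}{[bxy]}-\frac{f_{ax}f_{ay}}{[axy]}\right)=\Pi_{abx}-\Pi_{aby},\qquad \Pi_{abx}=\frac{f_{ab}f_{ax}f_{bx}}{[abx]}. \label{eq:rat}
\end{equation}
Fix $i<j$. There are base points $a,b\in J_i$ for which $\Pi_{abx}$ is not a.e. constant on $J_i$. Otherwise the alternating function $\Pi$ would be constant, hence zero, on $J_i^3$. We can thus shrink $J_i$ and $J_j$, keeping their measures positive, so that $\Pi_{abx}\ne\Pi_{aby}$ on $J_i\times J_j$. Do this for the three pairs $i<j$.

\par Let $\Phi(x)$ consist of $\varphi(x)$ and the values $f_{ax}$ at the six base points used. Shrink once more so that each $J_i$ fills a variety $Z_i$. By (\ref{eq:rat}), $f_{xy}$ and $\Pi_{axy}$ are given on $J_i\times J_j$ by nonzero rational functions on $Z_i\times Z_j$. The identity
$$
f_{xy}f_{yz}f_{zx}=[xyz]\,(\Pi_{axy}+\Pi_{ayz}+\Pi_{azx})
$$
therefore holds on $Z_1\times Z_2\times Z_3$ wherever these functions are defined.

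\par The images of the $Z_i$ span $\PP^2$, since $[xyz]\ne0$ a.e., and they are not all the same conic. At the triple given by Lemma~\ref{lem:res}, every function of two points is finite and nonzero, while $[xyz]=0$. This is a contradiction.
\end{proof}

By the lemma, $[xyz]=h_x^2h_y^2h_z^2\,(p_y-p_x)(p_z-p_y)(p_x-p_z)$ for some measurable $h$ and $p$. Define $g$ by formula (O). It is antisymmetric, and $\Pi_{xyz}=g_{xy}g_{yz}g_{zx}$. It remains to solve (\ref{eq:cocycle}).

\par For $\delta,\kappa\in\C$, let $s$ be the odd meromorphic function with
$$
s'^2=1-2\delta s^2+\kappa s^4,\qquad s'(0)=1.
$$
Thus $s(u)=u$ or $s(u)=\lambda^{-1}\sn(\lambda u,k)$. The function $g_{xy}=s(u_y-u_x)$ solves (\ref{eq:cocycle}). For $k^2\ne0,1$ this follows from the addition formula
$$
k^2\sn u\,\sn v\,\sn(u+v)={\rm Z}(u)+{\rm Z}(v)-{\rm Z}(u+v)
$$
for Jacobi's zeta function, and the other cases follow by continuity.

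\begin{lemma}\label{lem:g}
Let $g$ be measurable, antisymmetric and nonzero a.e., and let $\Pi_{xyz}=g_{xy}g_{yz}g_{zx}$ satisfy (\ref{eq:cocycle}). Then, up to a constant factor and a change $g_{xy}\to\varepsilon_x\varepsilon_yg_{xy}$ with $\varepsilon_x=\pm1$, either $g_{xy}=s(u_y-u_x)$ or $g$ satisfies (\ref{eq:tanh}).
\end{lemma}

\begin{proof}
Take two base points, denoted by $0$ and $1$, and put $c=g_{01}$, $a_x=g_{0x}$, $b_x=g_{1x}$, $m_x=a_xb_x$. Identity (\ref{eq:cocycle}) for the points $0,1,x,y$ and for $0,x,y,z$ reads
\begin{gather}
g_{xy}D_{xy}=c(m_y-m_x),\qquad D_{xy}=a_xa_y-b_xb_y, \label{eq:g1}\\
g_{xy}g_{yz}g_{zx}+a_xa_yg_{xy}+a_ya_zg_{yz}+a_za_xg_{zx}=0. \label{eq:g2}
\end{gather}
Multiply (\ref{eq:g2}) by $D_{xy}D_{yz}D_{zx}$ and use (\ref{eq:g1}). With $r=a/b$, and with cyclic sums and products, we have
\begin{gather*}
a_xa_yD_{yz}D_{zx}=m_xm_ym_z\left(r_xr_yr_z-r_x-r_y+r_z^{-1}\right),\\
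\prod(m_y-m_x)=-m_xm_ym_z\sum\frac{m_y-m_x}{m_z}.
\end{gather*}
The result is
\begin{equation}
\sum(m_y-m_x)\,\ell_z=0,\qquad \ell=\frac{a^2+b^2-c^2}{ab}. \label{eq:line}
\end{equation}
So all the points $(m_x,\ell_x)$, $x\ne0,1$, lie on one line.

\par Call a number {\it repeated} if, for some $y\in Y$, it equals $g_{yx}^2$ for infinitely many $x\in Y$. Note that if $a_x^2=b_y^2$ with $0,1,x,y$ distinct, then this number is repeated. Indeed, $x$ is independent of the other three points, so almost surely the number is an atom of the law of $g_{0x}^2$.

\medskip\noindent{\it Case 1: no number is repeated.} If $D_{xy}=0$, then $m_x=m_y$ by (\ref{eq:g1}), and these two equalities give $a_x^2=b_y^2$. So $D_{xy}\ne0$, and then $m_x\ne m_y$. Write the line as $\ell=2\gamma+\kappa c^2m$, that is,
\begin{equation}
a^2+b^2-c^2=2\gamma ab+\kappa c^2a^2b^2. \label{eq:biq}
\end{equation}
Define $\delta$ by $\gamma^2=1-2\delta c^2+\kappa c^4$, and define $a'$ by $ca'=\gamma a-b(1-\kappa c^2a^2)$. Then (\ref{eq:biq}) gives
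$$
a'^2=1-2\delta a^2+\kappa a^4.
$$

Every point of this curve is $\pm(s(u),s'(u))$ for some $u$, except for the two nodes which occur when $\delta^2=\kappa\ne0$. The point $(c,\gamma)$ is not a node. Otherwise (\ref{eq:biq}) would read $(a^2-c^2)(b^2-c^2)=0$, and $c^2$ would be repeated. Discard the finitely many $x$ for which $(a_x,a'_x)$ is a node or $\kappa c^2a_x^2=1$. After changes of sign, $(c,\gamma)=(s(t),s'(t))$ and $(a_x,a_x')=(s(u_x),s'(u_x))$. Euler's addition formula gives
$$
b_x=\frac{s(u_x)s'(t)-s'(u_x)s(t)}{1-\kappa s(u_x)^2s(t)^2}=s(u_x-t).
$$
Now both $g_{xy}$ and $s(u_y-u_x)$ satisfy (\ref{eq:g1}), so they are equal.

\medskip\noindent{\it Case 2: some number is repeated.} Scale $g$ so that this number is $1$, and choose the point $0$ so that $Y_+=\{x\ne0: a_x^2=1\}$ is infinite. Change signs so that $a_x=1$ on $Y_+$. By (\ref{eq:g2}), the law (\ref{eq:tanh}) holds on $Y_+$.

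\par By antisymmetry we can choose the point $1$ in $Y_+$ so that $b_x$ is not constant on $Y_+\setminus\{1\}$. There $(m_x,\ell_x)=(b_x,b_x)$, so the line is $\ell=m$. This means that $(1-a_x^2)(1-b_x^2)=0$ for all $x\ne0,1$. Hence we can change signs on $Y_-=Y\setminus Y_+$ so that $g_{1x}=-1$ there; at $x=0$ this holds already. By (\ref{eq:g2}) with base point $1$, the law (\ref{eq:tanh}) holds on $Y_-$ too.

\par No number $\alpha^2\ne1$ is repeated. Otherwise (\ref{eq:g2}), for a suitable base point, would give
$$
g_{xy}g_{yz}g_{zx}+\alpha^2(g_{xy}+g_{yz}+g_{zx})=0
$$
on an infinite subset of $Y_+$ or of $Y_-$. This is incompatible with (\ref{eq:tanh}).

\par For $x\in Y_-\setminus\{0\}$ and $y\in Y_+\setminus\{1\}$, equation (\ref{eq:g1}) is $(g_{xy}-1)(a_x+b_y)=0$. The second factor is nonzero, since $a_x^2\ne1$ is not repeated. So $g=1$ on all of $Y_-\times Y_+$, and (\ref{eq:tanh}) holds for mixed triples as well.
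\end{proof}

The constant and the signs can be absorbed into $h$. If $\kappa\neq0$ or (\ref{eq:tanh}) holds, we have the form (O). If $\kappa=0$, then $s(u)$ is $u$ or $\lambda^{-1}\sin\lambda u$, and we have the form (U) with $q=u$ or $q=e^{2i\lambda u}$.

\section*{\normalsize\bf VII. SYMPLECTIC TYPE: CHORDS OF THE TWISTED CUBIC}

Now let $\dim V=6$. Let $\Omega_x\in\Lambda^2V$ be the product of the basis vectors of $V_x$, and put $f_{xx}=0$. With the volume form $\omega^3/3!$, equation (\ref{eq:three}) becomes
$$
\Omega_x\wedge\Omega_y\wedge\Omega_z=f_{xy}f_{yz}f_{zx}.
$$
So for every $a\in Y$ the vectors $\Omega_x/f_{ax}$, $x\ne a$, have Gram matrix $f$ in the six-dimensional quadratic space $\Lambda^2(V/V_a)$. Hence the rank $r$ of $f$ on $Y$ is at most six.

\par If $r\le4$, then $f$ is the Gram matrix of isotropic vectors in $\C^2\otimes\C^2$, with the determinant as quadratic form. Such vectors are multiples of $(1,p_x)\otimes(1,q_x)$ in suitable coordinates, which gives (U). Assume from now on that $r=5$ or $r=6$.

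\par Let $E=\C^4$. Write $f_{xy}=b_x\wedge b_y$, with isotropic vectors $b_x\in\Lambda^2E$ which span a nondegenerate subspace of dimension $r$. They are the Pl\"ucker vectors of pairwise complementary planes $L_x\subset E$. Call $a\in Y$ {\it direct} if there is a linear surjection
$$
\pi_a:V\to E,\qquad\ker\pi_a=V_a,\qquad\pi_a(V_x)=L_x\quad(x\ne a).
$$

\begin{lemma}\label{lem:direct}
The $b_x$ can be chosen so that those belonging to direct points span a space of dimension at least four.
\end{lemma}

\begin{proof}
The vectors $\Omega_x/f_{ax}$, $x\ne a$, span a nondegenerate subspace of dimension $r$ in $\Lambda^2(V/V_a)$, since $r\ge5$. So $\Omega_x/f_{ax}\mapsto b_x$ extends to an isometry $\Lambda^2(V/V_a)\to\Lambda^2E$. The isometries form two connected components, exchanged by a reflection. Since $SO_6=SL_4/\{\pm1\}$, one of them consists of maps $\Lambda^2\pi$. If $r=5$, the extension can be chosen in either component, and all points are direct.

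\par Let $r=6$. Every point is direct either for $(b_x)$ or for its image under a fixed reflection. If the lemma fails for both, then $\Lambda^2E=W_+\oplus W_-$ with $\dim W_\pm=3$, and every $b_x$ lies in $W_+\cup W_-$.

\par Near any point of $X$, the vector $b_x$ is a linear function of six values $f_{xy}$, with the points $y\in Y$ chosen away from that point. Since $Y$ is dense, $b$ extends to a continuous map on $X$, which is nowhere zero because $f>0$. The preimages of $W_+$ and $W_-$ then split $X$ into two nonempty disjoint closed sets. This contradicts connectedness.
\end{proof}

Take two direct points, denoted by $0$ and $\infty$. Write $\pi_\infty$ and $\pi_0$ in components with respect to $E=L_0\oplus L_\infty$. The second component of $\pi_\infty$ and the first component of $\pi_0$ both have kernel $V_0\oplus V_\infty$. We use them to identify $L_0$ with $L_\infty$. Since $V_0\cap V_\infty=0$, we obtain coordinates $V=(\C^2)^3$ and $E=(\C^2)^2$ in which
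$$
\pi_\infty(v_0,v_1,v_2)=(v_0,v_1),\qquad\pi_0(v_0,v_1,v_2)=(v_1,v_2).
$$
For $x\ne0,\infty$ there is an invertible $2\times2$ matrix $t=t_x$ with
\begin{equation}
L_x=\{(v,tv)\},\qquad V_x=\{(v,tv,t^2v)\}. \label{eq:steiner}
\end{equation}
The Pl\"ucker coordinates of $L_x$ are $(1,t,\det t)$, and those of $L_0$ and $L_\infty$ are $(1,0,0)$ and $(0,0,1)$. The last two vectors and those with scalar $t$ span at most three dimensions. By Lemma~\ref{lem:direct}, there is thus a direct point $c\ne0,\infty$ for which $\tau=t_c$ is not scalar.

\begin{lemma}\label{lem:comm}
There is an invertible matrix $A$ such that every $t=t_x$ commutes with $A(t-\tau)$.
\end{lemma}

\begin{proof}
The map $\pi_c$ sends $V_0$ to $L_0$, $V_\infty$ to $L_\infty$ and $V_c$ to zero. Hence
$$
\pi_c(v_0,v_1,v_2)=\big(A(v_1-\tau v_0),\,B(v_2-\tau v_1)\big)
$$
with invertible $A$ and $B$. By (\ref{eq:steiner}),
\begin{equation}
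B(t-\tau)t=tA(t-\tau). \label{eq:AB}
\end{equation}
We show that $C=B-A$ vanishes. Taking traces in (\ref{eq:AB}), with and without a factor $t^{-1}$, gives
$$
\tr C(t-\tau)=0,\qquad\tr C(t-\tau)t=0.
$$

The first equation is linear in the Pl\"ucker coordinates. Removing two points does not change the span of the $b_x$, so it also holds at $b_0$. Thus $\tr C\tau=0$ and $\tr Ct=0$. By the Cayley--Hamilton identity the second equation becomes $\tr C\cdot\det t+\tr C\tau t=0$. This is again linear. At $b_\infty$ it gives $\tr C=0$, so $\tr C\tau t=0$.

\par Suppose $C\ne0$. Then $r=5$, and the $b_x$ span the hyperplane $\tr Ct=0$. This hyperplane is nondegenerate, which means $\det C\ne0$. The relation $\tr C\tau t=0$ must be a multiple of its equation, so $\tau$ is scalar. This is a contradiction.
\end{proof}

Let ${\cal N}$ be the space of linear maps $E\to\C^2$ spanned by
$$
\nu_0=v_0,\qquad\nu_1=v_1,\qquad\nu_2=A(v_1-\tau v_0).
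$$
It has dimension three because $\tau$ is not scalar. Every $L_x$ is annihilated by a nonzero $\nu^{(x)}\in{\cal N}$. This is clear for $x=0,\infty$ and for scalar $t$. For other $t$, Lemma~\ref{lem:comm} shows that $A(t-\tau)$ is a linear combination of $t$ and the identity.

\par We claim that the bilinear map
\begin{equation}
(\C^2)^*\times{\cal N}\to E^*,\qquad(\lambda,\nu)\mapsto\lambda\circ\nu, \label{eq:bil}
\end{equation}
has no zero divisors. Suppose $\lambda\circ\nu=0$ with $\lambda,\nu\ne0$. Then $\lambda\circ{\cal N}$ is spanned by the independent forms $\lambda\circ\nu_0$ and $\lambda\circ\nu_1$, which vanish on a plane $L$. If $\nu^{(x)}\notin\C\nu$, the nonzero form $\lambda\circ\nu^{(x)}$ vanishes on both $L$ and $L_x$, so these planes meet. The case $\nu^{(x)}\in\C\nu$ occurs for at most one $x$, because the $L_x$ are pairwise complementary. So the span of the $b_x$ is orthogonal to the isotropic Pl\"ucker vector of $L$. This forces $r\le4$, and the claim follows.

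\par Thus (\ref{eq:bil}) is a pencil of $4\times3$ matrices whose nonzero members are all injective. The Kronecker normal form~\cite{Gant} of such a pencil contains only blocks of size $(j+1)\times j$, hence exactly one block. In other words, (\ref{eq:bil}) is isomorphic to the multiplication of polynomials in $z$ of degrees at most one and two.

\par Let $Q_x$ be the quadratic polynomial corresponding to $\nu^{(x)}$. The annihilator of $L_x$ is spanned by $Q_x$ and $zQ_x$. Therefore, up to one-particle factors,
$$
f_{xy}=b_x\wedge b_y=\det(Q_x,zQ_x,Q_y,zQ_y).
$$
This is Sylvester's formula for the resultant of $Q_x$ and $Q_y$. Choose the coordinate $z$ so that the roots $p_x,q_x$ of $Q_x$ are finite a.e. We obtain (S), and the direct part of Theorem~\ref{thm:pf} is proved.

\medskip\noindent{\it Remark.} Continuity and connectedness were used only in Lemma~\ref{lem:direct}. For a merely measurable $f$, the proof leaves one further possibility: $X$ splits into two parts, on each of which $f$ has the form (U).

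\section*{\normalsize\bf VIII. THE CONVERSE, EXAMPLES AND ISOTROPIC GASES}

For the converse we use Theorem 1.1 of Ref.~\cite{Rains} and its corollaries. They state that an $n$-point density proportional to
$$
\det(\phi_j(x_i))\det(\psi_j(x_i)),\qquad\det\big(\phi_j(x_i)\ \ \psi_j(x_i)\big)\qquad\text{or}\qquad\det(\phi_j(x_i))\Pf(g_{x_ix_j})
$$
is Pfaffian. The second determinant has size $2n$, and $n$ is even in the third case. The respective moment integrals
$$
\int\phi_j\psi_l\,d\mu,\qquad\int(\phi_j\psi_l-\phi_l\psi_j)\,d\mu,\qquad\iint\phi_j(x)g_{xy}\phi_l(y)\,d\mu\,d\mu
$$
must converge and form an invertible matrix. Invertibility is automatic here, since the determinant or Pfaffian of this matrix is proportional to the total mass. Below we absorb one-particle factors into the $\phi_j$.

\par The form (U) is of the first kind, with $\phi_j=p^j$ and $\psi_j=q^j$, $0\le j<n$. The form (S) is of the second kind, with $\phi_j=p^j$ and $\psi_j=(q^j-p^j)/(q-p)$, $0\le j<2n$, by Vandermonde's formula.

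\par For (O) and even $n$, take $\phi_j=p^j$ and use the identity (see Ref.~\cite{IL})
$$
\Pf\big(\sqrt k\,\sn(u_j-u_i,k)\big)=\prod_{i<j}\sqrt k\,\sn(u_j-u_i,k).
$$
At $k=1$ this is Schur's identity for $\tanh$. It extends to every solution of (\ref{eq:tanh}), since on a finite set such a solution is a limit of functions $\tanh(u_y-u_x)$. For odd $n$, adjoin a base point as an extra atom, and add its indicator to the functions $\phi_j$. One particle is then frozen at the atom, which only changes the weight of the others. This completes the proof of Theorem~\ref{thm:pf}.

\medskip\noindent{\it Example 1: known ensembles.} Family (U) contains the UE ($q=p=x$), the Muttalib--Borodin ensembles ($q=x^\theta$) and the complex Ginibre ensemble ($q=\bar p$). Family (S) contains the symplectic ensembles ($q=p=x$) and the quaternion Ginibre ensemble ($q=\bar p$). Family (O) contains the orthogonal ensembles and the Bures ensemble, for which $g_{xy}=(y-x)/(y+x)$.

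\medskip\noindent{\it Example 2: an elliptic gas.} The elliptic case occurs with a positive, rotation invariant interaction on the circle:
$$
f_{xy}=\sin\frac{y-x}{2}\;\sn\left(\frac{{\bf K}(y-x)}{\pi},k\right),\qquad0<k<1,
$$
where ${\bf K}$ is the complete elliptic integral. This gas tends to the circular unitary ensemble as $k\to0$, and to the circular orthogonal ensemble as $k\to1$.

\medskip\noindent{\it Example 3: free fermions.} Take $n\ge3$ fermions on a torus, in plane waves with distinct momenta $k_1,\dots,k_n$. By section IV, the density has no $n$-body term exactly when $(e^{ik_j\cdot x})_j$ traces a rational normal curve. The image is a curve only for collinear momenta, and its degree is then $n-1$ only for an arithmetic progression. Every other Fermi sea requires an interaction among all $n$ particles. This sharpens the observation of Ref.~\cite{TSZ}.

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
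By Theorem~\ref{thm:pf} there is a set $J$ of positive measure on which
\begin{equation}
f_{xy}=h_xh_y\,R(\zeta_x,\zeta_y),\qquad\zeta=(p,q). \label{eq:loc}
\end{equation}
Here $\zeta$ takes values in a product $\Sigma$ of two algebraic curves, and $R$ is the rational function from (U), (S) or (O). In case (O), $q$ denotes the point of the curve uniformized by $u$, and for solutions of (\ref{eq:tanh}) we take $J$ inside a block. The only exception occurs when all blocks are null. Then $g^2=1$, and we replace $F$ by $F^2$, which has the form (U) with $q=p$.

\par Shrink $J$ so that it fills a variety $Z\subset\Sigma$. The function $F$ is not constant. Otherwise $R$ would be a product of one-particle rational functions on $Z\times Z$, whereas it vanishes on the diagonal.

\par Take base points $y_0,\dots,y_N$ in $J$, and put $\Psi(x)=(f_{xy_j}/f_{xy_0})_{j=1}^N$. For large $N$ this real analytic map has rank $d$ a.e. If not, there would be $x$ and $e\ne0$ for which $e\cdot\nabla_x\ln F(|x-y|)$ is constant for a.e. $y\in J$, and hence for all $y\ne x$. This function is odd in $x-y$, so $F$ would be constant.

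\par On $J$ the map $\Psi$ is a rational function of $\zeta$. By analyticity its whole image lies in a variety of dimension at most $\dim Z\le2$. Hence $d=2$ and $Z=\Sigma$, which rules out the exception above. Moreover, $\zeta$ is an algebraic function of $\Psi$.

\par On a subset of positive measure, $\zeta$ and $h$ therefore agree with real analytic functions on a small disc. We may assume that $h\ne0$ and $dp\wedge dq\ne0$ on this disc, and that $p\ne q$ in case (S). Equation (\ref{eq:loc}) extends analytically to all pairs of distinct points of the disc. Its right-hand side is analytic across the diagonal, and its leading term there is a nonzero multiple of the quadratic form $dp\,dq$.

\par So $F(r)=G(r^2)$, where $G$ is analytic at $0$ with a simple zero, and $dp\,dq$ is proportional to $dz\,d\bar z$. After a reflection, $p$ is holomorphic in $z$ and $q$ is antiholomorphic. Put $\rho=|z-z'|^2$ and apply $\prt_z\prt_{\bar z'}$ to the logarithm of (\ref{eq:loc}):
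$$
-\frac{d}{d\rho}\frac{\rho G'(\rho)}{G(\rho)}=
\begin{cases}0&\text{in cases (U) and (O),}\\[1mm]
\dfrac{p'(z)\,q'(\bar z')}{(p(z)-q(\bar z'))^2}&\text{in case (S).}\end{cases}
$$
The right-hand side is annihilated by $\prt_{z'}$, so the left-hand side is constant. In case (S), the right-hand side $H$ satisfies $\prt_z\prt_{\bar z'}\ln H=-2H\ne0$, so it is not constant. Hence we are in case (U) or (O), where $\rho G'/G=1$ and $G=c\rho$.
\end{proof}

\section*{\normalsize\bf IX. CONCLUSIONS}

For gases with pair interaction, the Vandermonde determinant follows from the existence of a correlation kernel. Three particles already force it, and they leave exactly the three families of Theorem~\ref{thm:pf}. These families thus mark the range of the Fredholm determinant and Fredholm Pfaffian methods based on a correlation kernel. In each of them the partition function is a determinant or Pfaffian of moments, which is also the starting point of the $\tau$-function method~\cite{ASvM,AvM}.

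\par The theorems concern a fixed number of particles and a density which is positive a.e. They do not cover hard cores, grand canonical gases such as that of Gaudin~\cite{Gaudin}, or infinite systems. Nor do they exclude exact solutions of other kinds for special weights. It also remains open whether a Pfaffian ensemble without an $n$-body term must have pair interaction, as a determinantal one must.

\end{document}
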